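\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{notes}[theorem]{Notes}
\newtheorem{finalremarks}[theorem]{Final remarks}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mN}{\mathcal N}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Arens irregularity of Fourier--Stieltjes algebras]
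{Decoupling, property (T) and strong Arens irregularity of
Fourier--Stieltjes algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The measure algebra of every locally compact group is strongly Arens
irregular (sAir), as Ghahramani and Lau had conjectured. We study the dual
problem, which concerns the Fourier--Stieltjes algebra $B(G)$, for second
countable groups $G$.

We prove that $B(G)$ is sAir for every non-discrete amenable group, and more
generally for every group with a non-discrete amenable quotient. In fact, the
whole unit ball of $W^*(G)=B(G)^*$ factorizes through one operator. The tool
is a new kind of sequence of positive definite functions, which we call a
decoupling sequence.

We then show that property (T) is an obstruction. The algebra $B(G)$ is not
sAir when $G$ is an infinite Kazhdan group with open von Neumann kernel, for
instance $SL_3(\R)$ or any infinite discrete Kazhdan group. Together, the two
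theorems settle the problem for all connected Lie groups with no quotient
locally isomorphic to $SO(n,1)$ or $SU(n,1)$. The reduced Fourier--Stieltjes
algebra of a non-discrete group turns out to be sAir exactly when the group is
amenable.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Arens \cite{Ar} found two ways of extending the product of a Banach algebra
$\mA$ to its second dual $\mA^{**}$. For a commutative $\mA$, the two
extensions agree precisely when they make $\mA^{**}$ commutative, and the
failure of this is measured by the centre of $\mA^{**}$. The centre always
contains $\mA$. Following Dales and Lau \cite{DL}, the algebra is called
\emph{strongly Arens irregular} (sAir) if the centre contains nothing else.
For non-commutative algebras, the topological centres take the place of the
centre.

For the convolution algebras of a locally compact group $G$ the picture is
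complete. Lau and Losert \cite{LL88} proved that $L^1(G)$ is sAir. Ghahramani
and Lau \cite{GL} conjectured the same for the measure algebra $M(G)$. This is
a harder problem, since $M(G)$ contains a great many mutually singular
measures. Neufang \cite{Ne} solved it for most non-compact groups, and Losert,
Neufang, Pachl and Stepr\=ans \cite{LNPS} solved it in general.

The dual objects are the Fourier algebra $A(G)$ and the Fourier--Stieltjes
algebra $B(G)$. Several classes of amenable groups with $A(G)$ sAir were found
in \cite{LL93}, \cite{LL05} and \cite{FNS}. Filali and Galindo \cite{FG}
brought most of them under one method, based on $\ell^1$-bases and
factorization, and added the compact connected groups of infinite dual rank.
Their method does not reach groups such as $SU(3)$. In the other direction,
Losert \cite{Lo16} showed that $A(G)$ is not sAir if $G$ is discrete and
contains a non-abelian free group.

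Much less is known about $B(G)$, which is our subject. For abelian $G$ it is
$M(\widehat G)$, and for compact $G$ it is $A(G)$. We know of no earlier result
that decides whether $B(G)$ is sAir for the $ax+b$ group, the Heisenberg group
or $SL_3(\R)$. For second countable groups, we prove the following.
\begin{enumerate}
\item $B(G)$ is sAir whenever $G$ has a non-discrete amenable quotient
(Theorem \ref{main}). So the dual of the Ghahramani--Lau conjecture is true
for all non-discrete amenable groups, and also for groups such as $GL_n(\R)$.
\item $B(G)$ is not sAir when $G$ is an infinite Kazhdan group whose von
Neumann kernel is open (Theorem \ref{kazhdan}). This covers $SL_n(\R)$,
$SL_n(\mathbb Q_p)$ and $SL_n(\Z)$ for $n\ge3$.
\item Let $G$ be a non-trivial connected Lie group with no quotient locally
isomorphic to $SO(n,1)$ or $SU(n,1)$. Then $B(G)$ is sAir if and only if $G$
has a non-trivial finite-dimensional unitary representation (Theorem
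\ref{connected}). The restriction on the quotients cannot be dropped (Example
\ref{exotic}).
\end{enumerate}

In the abelian case, factorization rests on the characters of $G$.
Multiplication by a character is an isometry of $B(G)$, and characters can be
sent to infinity. The bases of \cite{FG} are built from coefficients which act
isometrically, or nearly so, because of a splitting of the group or a bound on
the dimensions. Here we ask only for an asymptotic property. A vector should
have high frequency, and its local averages under the group should be almost
invariant in the trace norm. Random vectors in large irreducible
representations have this property. So do vectors which are almost invariant
under a dense subgroup. One of these two sources is always available in the
amenable case.

Section \ref{prelim} fixes the notation. Sections \ref{factor} and
\ref{algebra} contain the general theory: a decoupling sequence gives a
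factorization of $W^*(G)$, from which we read off the centre of $B(G)^{**}$
and some of its algebraic structure. In Section \ref{amenable} we construct
decoupling sequences. Section \ref{central} goes the opposite way and produces
central elements from a spectral gap. The two lines meet in Section \ref{lie},
which deals with connected Lie groups and ends with the cases we have not been
able to decide.

\section{Basic definitions and notation}\label{prelim}

All our groups are locally compact and second countable, and carry a left Haar
measure, written $dx$ or $|\cdot|$. Quotients are taken by closed normal
subgroups. Representations are unitary and continuous, and $\lambda$ is the
left regular one. We write $\pi_{\eta,\eta'}(x)=\langle\pi(x)\eta,\eta'\rangle$.
For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace norm and the
Hilbert--Schmidt norm. For a unit vector $\xi$, the projection onto $\C\xi$ is
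denoted by $P_\xi$.

\subsection{The algebras $B(G)$ and $W^*(G)$}
Our reference is \cite{Ey}. The algebra $B(G)=C^*(G)^*$ consists of the
functions $u=\pi_{\eta,\eta'}$, and the vectors can be chosen with
$\|u\|=\|\eta\|\|\eta'\|$. Its dual is the von Neumann algebra
$W^*(G)=C^*(G)^{**}$, which contains $G$ and $L^1(G)$. Every representation
$\pi$ extends to a normal representation of $W^*(G)$, with
$\langle T,\pi_{\eta,\eta'}\rangle=\langle\pi(T)\eta,\eta'\rangle$. A
\emph{state} is a positive definite function of norm $1$. The reduced algebra
$B_r(G)$ consists of the coefficients of the representations weakly contained
in $\lambda$.

We fix a strictly positive $h\in C^*(G)$ with $\|h\|\le1$. For $s>0$, let
$q_s\in W^*(G)$ be the spectral projection of $h$ for the interval $(s,1]$.
Then $q_s\le s^{-2}h^2$. As $s\to0$, we have $q_s\uparrow1$ and
$\|(1-q_s)b\|\to0$ for every $b\in C^*(G)$.

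\subsection{Arens products}
For $u,v\in B(G)$, $T\in W^*(G)$ and $\Phi,\Psi\in B(G)^{**}$, put
\[
\langle T\cdot u,v\rangle=\langle T,uv\rangle,\qquad
\langle\Psi\cdot T,u\rangle=\langle\Psi,T\cdot u\rangle,\qquad
\langle\Phi\Psi,T\rangle=\langle\Phi,\Psi\cdot T\rangle .
\]
The last formula defines the first Arens product. The maps
$\Psi\mapsto\Psi\cdot T$ and $\Phi\mapsto\Phi\Psi$ are weak$^*$-continuous, and
$B(G)$ is central in $B(G)^{**}$. An element $\Phi$ is central if and only if
$\Psi\mapsto\Phi\Psi$ is weak$^*$-continuous. If $\mA$ is a closed subalgebra
of $B(G)$, we identify $\mA^{**}$ with the weak$^*$-closure of $\mA$ in
$B(G)^{**}$, so that $\mA^{**}\cap B(G)=\mA$.

\subsection{Averages of operators}
Let $\sigma$ be a representation on $H_\sigma$ and $X$ an operator on
$H_\sigma$. For a finite measure $\nu$ on $G$, in particular for a function in
$L^1(G)$, we put
\[
\nu\star X=\int\sigma(x)X\sigma(x)^*\,d\nu(x).
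\]
Then $(\nu*\nu')\star X=\nu\star(\nu'\star X)$. On Hilbert--Schmidt operators
this is the representation $\sigma\otimes\bar\sigma$.

We shall use Fell's absorption principle in the following form. For
$\eta,\zeta\in L^2(G)$ and $\xi,\xi'\in H_\sigma$,
\begin{equation}\label{fell}
\lambda_{\eta,\zeta}\,\sigma_{\xi,\xi'}=(\lambda\otimes1)_{\tilde\eta,\tilde\zeta},
\quad\text{where}\quad
\tilde\eta(x)=\eta(x)\sigma(x^{-1})\xi,\quad
\tilde\zeta(x)=\zeta(x)\sigma(x^{-1})\xi'.
\end{equation}
We also note that if $p$ is a projection, $pSp=0$ and
$\|\zeta\|,\|\zeta'\|\le1$, then
\begin{equation}\label{corner}
|\langle S\zeta,\zeta'\rangle|\le\|S\|\bigl(\|(1-p)\zeta\|+\|(1-p)\zeta'\|\bigr).
\end{equation}
The next lemma is a well-known consequence of the Powers--St\o rmer--Araki
inequality.

\begin{lemma}\label{bures}
Let $\mN$ be a von Neumann algebra on $H$, and let $\zeta,\zeta'\in H$.
Suppose that
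$|\langle y\zeta,\zeta\rangle-\langle y\zeta',\zeta'\rangle|\le\eps$ for every
contraction $y\in\mN'$. Then $\|t\zeta-\zeta'\|\le\sqrt\eps$ for some
contraction $t\in\mN$.
\end{lemma}

\begin{proof}
In the standard form of $\mN'$, the two functionals are given by vectors
$\alpha,\alpha'$ with $\|\alpha-\alpha'\|^2\le\eps$ \cite[Lemma 2.10]{Ha}. The
formulas $V(y\alpha)=y\zeta$ and $V'(y\alpha')=y\zeta'$ define partial
isometries which intertwine the actions of $\mN'$. So $t=V'V^*$ lies in $\mN$,
and $t\zeta-\zeta'=V'(\alpha-\alpha')$.
\end{proof}

\section{Decoupling sequences, factorization of $W^*(G)$ and topological
centres}\label{factor}

\begin{definition}\label{dec}
A \emph{decoupling sequence} for $G$ is a sequence $(\sigma_n,\xi_n)$ of
representations and unit vectors such that
\begin{enumerate}
\item[(D1)] $\|\sigma_n(f)\xi_n\|\to0$ for every $f\in L^1(G)$,
\item[(D2)] $\|f\star P_{\xi_n}\|_1\to0$ for every $f\in L^1(G)$ with
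$\int f=0$.
\end{enumerate}
\end{definition}

For an abelian group, a sequence of characters tending to infinity is
decoupling: (D1) is the Riemann--Lebesgue lemma, and (D2) is trivial.

\begin{notation}
In this section and the next, $(\sigma_n,\xi_n)$ is a decoupling sequence and
$v_n=(\sigma_n)_{\xi_n,\xi_n}$. The set of weak$^*$-cluster points of $(v_n)$
in $B(G)^{**}$ is denoted by $\mathcal X$. For $b\in W^*(G)$ we put
\[
|b|_n=\sup\bigl\|(\pi\otimes\sigma_n)(b)\,(\pi(h)\eta\otimes\xi_n)\bigr\|,
\]
the supremum being over all representations $\pi$ and all $\|\eta\|\le1$. This
is a seminorm, with $|b|_n\le\|b\|$ and $|cb|_n\le\|c\|\,|b|_n$. For
$u=\pi_{\eta,\eta'}$ we put $u^h=\pi_{\pi(h)\eta,\pi(h)\eta'}$, so that
$\langle T,u^h\rangle=\langle hTh,u\rangle$.
\end{notation}

The first lemma places the products $u^hv_n$, uniformly in $u$, in spectral
windows of $h$ which move towards $0$.

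\begin{lemma}\label{window}
For each $s>0$ we have $\lim_n|q_s|_n=0$. For each $n$ we have
$\lim_{s\to0}|1-q_s|_n=0$.
\end{lemma}

\begin{proof}
Let $f\in L^1(G)$ and $\eps>0$. The map $x\mapsto f(x)\,xh$ is Bochner
integrable with values in $C^*(G)$. Approximate it within $\eps$, in the
$L^1$-norm, by a simple function $\sum_i1_{E_i}c_i$. Then
\[
|f|_n\le\eps+\sum_i\|c_i\|\,\|\sigma_n(1_{E_i})\xi_n\|.
\]
By (D1) and density, $|b|_n\to0$ for every $b\in C^*(G)$. Since $q_s=ch$ with
$\|c\|\le1/s$, the first claim follows.

Now fix $n$. For a probability density $f$ we have
\[
|1-f|_n\le\sup_{x\in\supp f}\bigl(\|xh-h\|+\|\sigma_n(x)\xi_n-\xi_n\|\bigr),
\]
which is small when $f$ is supported near the identity. The second claim
follows from $|1-q_s|_n\le\|(1-q_s)f\|+|1-f|_n$.
\end{proof}

The second lemma is where (D2) is used. It shows in particular that
$\|uv_n\|\to\|u\|$ for every $u\in B(G)$.

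\begin{lemma}\label{approx}
For every contraction $a\in C^*(G)$, there are contractions $t_n\in W^*(G)$
such that $\|h(v_n\cdot t_n-a)h\|\to0$.
\end{lemma}

\begin{proof}
For $a$ in the unital C$^*$-algebra $C^*(G)+\C1$, put
\[
\eps_n(a)=\sup_{\|u\|\le1}\bigl(|\langle a,u^h\rangle|-\|u^hv_n\|\bigr)\ge0 .
\]
The set $\{h(v_n\cdot t)h:\|t\|\le1\}$ is convex and weak$^*$-compact, and its
support function is $u\mapsto\|u^hv_n\|$. By the Hahn--Banach theorem, it has a
point within $\eps_n(a)$ of $hah$. So we must show that $\eps_n(a)\to0$. The
functions $\eps_n$ are convex and $1$-Lipschitz. By the Russo--Dye theorem, we
may therefore assume that $a$ is a unitary in $C^*(G)+\C1$.

Let $\pi$ be any representation, and let $\mN=(\pi\otimes\sigma_n)(G)''$. For
a contraction $y\in\mN'$, define a contraction $Y$ on $H_\pi$ by
$\langle Y\eta,\eta'\rangle=\langle y(\eta\otimes\xi_n),\eta'\otimes\xi_n\rangle$.
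As $y$ commutes with $\pi(x)\otimes\sigma_n(x)$,
\[
\langle\pi(x)Y\pi(x)^*\eta,\eta'\rangle
=\langle y(\eta\otimes\sigma_n(x)\xi_n),\eta'\otimes\sigma_n(x)\xi_n\rangle .
\]
The right-hand side is the trace of $P_{\sigma_n(x)\xi_n}$ against an operator
of norm at most $\|\eta\|\|\eta'\|$ which does not depend on $x$. Integration
gives
\begin{equation}\label{slice}
\|g\star Y\|\le\|g\star P_{\xi_n}\|_1\qquad\text{for every }g\in L^1(G).
\end{equation}

Let $\eps>0$. Choose a probability density $f$ such that
$\|x^{-1}b-b\|\le\eps$ for $x\in\supp f$ and $b\in\{h,ah\}$, and put
$Y_1=f\star Y$. For these two elements $b$,
\begin{equation}\label{smooth}
\|\pi(b)^*(Y-Y_1)\pi(b)\|\le2\eps .
\end{equation}
By \eqref{slice}, the commutator $[\pi(x),Y_1]$ has norm at most
\[
c_n(x)=\|(\delta_x*f-f)\star P_{\xi_n}\|_1 .
\]
We have $c_n\le2$, and $c_n\to0$ pointwise by (D2). Hence
$\|[\pi(g),Y_1]\|\le\int|g|c_n\to0$ for $g\in L^1(G)$. By density,
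$\|[\pi(a),Y_1]\|\le\eps$ for all $n\ge n_0$, where $n_0$ depends neither on
$\pi$ nor on $y$.

Let $n\ge n_0$ and $u=\pi_{\eta,\eta'}$ with $\|\eta\|,\|\eta'\|\le1$. Put
$\zeta=\pi(h)\eta\otimes\xi_n$ and $\zeta'=\pi(ah)\eta\otimes\xi_n$. Since $a$
is unitary, \eqref{smooth} and the commutator estimate give
\[
|\langle y\zeta,\zeta\rangle-\langle y\zeta',\zeta'\rangle|\le5\eps
\]
for every contraction $y\in\mN'$. Lemma \ref{bures} provides a contraction
$t\in\mN$ with $\|t\zeta-\zeta'\|\le\sqrt{5\eps}$. It is the image of a
contraction of $W^*(G)$, and so
\[
\|u^hv_n\|\ge|\langle t\zeta,\pi(h)\eta'\otimes\xi_n\rangle|
\ge|\langle a,u^h\rangle|-\sqrt{5\eps}.
\]
Thus $\eps_n(a)\le\sqrt{5\eps}$ for $n\ge n_0$.
\end{proof}

\begin{lemma}\label{glue}
Let $(a_k)$ be a sequence of contractions in $C^*(G)$. There are integers
$n_1<n_2<\cdots$ and, for each $c\in\ell^\infty$, an operator $T_c\in W^*(G)$
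with $\|T_c\|\le\|c\|_\infty$, such that
\[
\|h(v_{n_k}\cdot T_c-c_ka_k)h\|\le9\|c\|_\infty/k\qquad\text{for every }k .
\]
\end{lemma}

\begin{proof}
Start with $s_1=1/2$. Given $s_k$, Lemmas \ref{window} and \ref{approx} provide
$n_k>n_{k-1}$ and a contraction $t_k$ with
\[
|q_{s_k}|_{n_k}\le1/k\qquad\text{and}\qquad\|h(v_{n_k}\cdot t_k-a_k)h\|\le1/k .
\]
Then take $s_{k+1}<s_k$ with $|1-q_{s_{k+1}}|_{n_k}\le1/k$. The projections
$p_k=q_{s_{k+1}}-q_{s_k}$ are mutually orthogonal, and
$|1-p_k|_{n_k}\le2/k$. Put $T_c=\sum_kc_k\,p_kt_kp_k$.

The operator $S=T_c-c_kt_k$ satisfies $p_kSp_k=0$ and
$\|S\|\le2\|c\|_\infty$. Apply \eqref{corner} in the representations
$\pi\otimes\sigma_{n_k}$ to the vectors $\pi(h)\eta\otimes\xi_{n_k}$ and
$\pi(h)\eta'\otimes\xi_{n_k}$. We obtain
$\|h(v_{n_k}\cdot S)h\|\le8\|c\|_\infty/k$, and the lemma follows.
\end{proof}

\begin{theorem}\label{factorization}
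If $G$ has a decoupling sequence, there is a contraction $T\in W^*(G)$ such
that $\{\Psi\cdot T:\Psi\in\mathcal X\}$ is the closed unit ball of $W^*(G)$.
\end{theorem}

\begin{proof}
Choose $(a_k)$ so that each of its tails is dense in the unit ball of $C^*(G)$.
Let $T=T_c$, where $c$ is the constant sequence $1$. By Goldstine's theorem,
every contraction $S\in W^*(G)$ is the weak$^*$-limit of $(a_k)$ along some
free ultrafilter. Let $\Psi\in\mathcal X$ be the limit of $(v_{n_k})$ along the
same ultrafilter. Lemma \ref{glue} gives $h(\Psi\cdot T)h=hSh$. Since $h$ has
support $1$, we get $\Psi\cdot T=S$.
\end{proof}

\begin{theorem}\label{centre}
Suppose that $G$ has a decoupling sequence.
\begin{enumerate}
\item If $\Phi\in B(G)^{**}$ and $\Psi\mapsto\Phi\Psi$ is weak$^*$-continuous
on $\mathcal X$, then $\Phi\in B(G)$.
\item Every closed subalgebra of $B(G)$ which contains the functions $v_n$ is
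sAir. In particular, $B(G)$ is sAir.
\end{enumerate}
\end{theorem}

\begin{proof}
With $T$ as in Theorem \ref{factorization}, the map $\Psi\mapsto\Psi\cdot T$ is
a continuous surjection from the compact space $\mathcal X$ onto the unit ball
of $W^*(G)$. It is therefore a quotient map. Since
$\langle\Phi,\Psi\cdot T\rangle=\langle\Phi\Psi,T\rangle$, the functional
$\Phi$ is weak$^*$-continuous on that ball. By the Krein--\v Smulian theorem,
$\Phi\in B(G)$. For a subalgebra $\mA$ as in (ii), we have
$\mathcal X\subseteq\mA^{**}$. So the centre of $\mA^{**}$ lies in
$\mA^{**}\cap B(G)=\mA$.
\end{proof}

\begin{notes}
The idea of determining a topological centre by factorization is Neufang's
\cite{Ne}, and it was carried over to Fourier algebras in \cite{FNS} and
\cite{FG}. The passage from Theorem \ref{factorization} to Theorem
\ref{centre}, which needs no Mazur property, is the argument of
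\cite[Section 3]{LNPS}.

Condition (D2) is related to Bekka's amenable representations \cite{Be}. The
difference is that here the state is required to be a vector state, and that it
becomes almost invariant only after averaging. The name is borrowed from
quantum information theory, and so is the principle behind Lemma \ref{approx}:
a state can be recovered from a system when the commutant has learnt almost
nothing about it (see \cite{HHWY}).
\end{notes}

\section{The algebraic structure of $B(G)^{**}$}\label{algebra}

As in \cite{FG}, factorization also yields information on cancellation and on
ideals. We write $\mathfrak c=2^{\aleph_0}$.

\begin{theorem}\label{ideals}
Suppose that $G$ has a decoupling sequence.
\begin{enumerate}
\item $\|\Phi\|=\sup_{\Psi\in\mathcal X}\|\Phi\Psi\|$ for every
$\Phi\in B(G)^{**}$.
\item Every non-zero right ideal of $B(G)^{**}$ has dimension at least
$2^{\mathfrak c}$.
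\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) is immediate from Theorem \ref{factorization}.

For (ii), split $\N$ into infinite sets $I_1,I_2,\dots$. Choose $(a_k)$ so that
all tails of each $(a_k)_{k\in I_j}$ are dense in the unit ball of $C^*(G)$,
and apply Lemma \ref{glue}. Let $\Phi\ne0$, and pick a contraction $S$ with
$\langle\Phi,S\rangle\ne0$. For each $j$, take a free ultrafilter on $I_j$
along which $a_k\to S$, and let $\Psi_j$ be the limit of $(v_{n_k})$ along it.

For $J\subseteq\N$, let $c(J)$ be the indicator of $\bigcup_{j\in J}I_j$. Then
$\Psi_j\cdot T_{c(J)}=1_J(j)S$. For an ultrafilter $\mathcal V$ on $\N$, put
$\Psi_{\mathcal V}=\lim_{\mathcal V}\Psi_j$. The number
$\langle\Phi\Psi_{\mathcal V},T_{c(J)}\rangle$ equals $\langle\Phi,S\rangle$ if
$J\in\mathcal V$, and $0$ otherwise. So the $2^{\mathfrak c}$ elements
$\Phi\Psi_{\mathcal V}$ are linearly independent.
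\end{proof}

\section{Application I: Amenable groups}\label{amenable}

\subsection{Decoupling sequences}
Let $q:G\to Q$ be a quotient map. Push-forward by $q$ sends $L^1(G)$ into
$L^1(Q)$ and preserves integrals. So if $(\sigma_n,\xi_n)$ is decoupling for
$Q$, then $(\sigma_n\circ q,\xi_n)$ is decoupling for $G$. We give two
constructions, and then show that one of them always applies to a quotient.

\begin{lemma}\label{dense}
If $G$ is not discrete and is amenable as a discrete group, then $G$ has a
decoupling sequence.
\end{lemma}

\begin{proof}
Let $D$ be a countable dense subgroup, and let $(F_n)$ be a left F\o lner
sequence in $D$. Choose compact neighbourhoods $U_n$ of the identity such that
the sets $xU_n$, $x\in F_n$, are pairwise disjoint. Let $\xi_n$ be the
indicator of $F_nU_n$, normalized in $L^2(G)$, and take $\sigma_n=\lambda$.

Since $G$ is not discrete, $|U_n|$ can be made as small as we wish. So we may
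assume that $\|\Delta^{-1/2}\xi_n\|_{L^1}\to0$, where $\Delta$ is the modular
function. For $f\in C_c(G)$,
\[
\|f*\xi_n\|_{L^2}\le\|f\|_{L^2}\,\|\Delta^{-1/2}\xi_n\|_{L^1}\to0,
\]
and (D1) follows.

For $d\in D$ we have $\|\lambda(d)\xi_n-\xi_n\|\to0$. Hence, for every
$f\in L^1(G)$,
\[
\|(f*\delta_d-f)\star P_{\xi_n}\|_1
\le\|f\|_{L^1}\,\|P_{\lambda(d)\xi_n}-P_{\xi_n}\|_1\to0 .
\]
An element of $L^\infty(G)$ which annihilates all the functions $f*\delta_d-f$
is right invariant under $D$, hence under $G$, and so is constant. These
functions therefore span a dense subspace of $\{f\in L^1(G):\int f=0\}$. This
gives (D2).
\end{proof}

\begin{lemma}\label{random}
Suppose that $G$ is amenable and has a compact open subgroup $K$ with
irreducible representations of arbitrarily large dimension. Then $G$ has a
decoupling sequence.
\end{lemma}

\begin{proof}
Let $\mathcal F\subset C_c(G)$ be a finite set of functions of $L^1$-norm at
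most $1$, and let $\eps>0$. By separability, it is enough to find one pair
$(\sigma,\xi)$ such that $\|\sigma(f)\xi\|\le2\eps$ for $f\in\mathcal F$, and
$\|f\star P_\xi\|_1\le3\eps$ for those $f\in\mathcal F$ with $\int f=0$.

By Reiter's condition, there is a probability $\nu$ on $G/K$, with finite
support $F$, such that $\|x\nu-\nu\|_{\ell^1}\le\eps$ for all $x$ in the
supports of the functions of $\mathcal F$. Let $K_y$ be the stabilizer of
$y\in G/K$, and let $L=\bigcap_{y\in F}K_y$. This is a compact open subgroup.
Choose a continuous probability density $\psi$, supported in $L$, with
$\|f*\psi-f\|_{L^1}\le\eps$ for $f\in\mathcal F$.

Let $\tau$ be an irreducible representation of $K$, of a dimension $d$ to be
chosen last, and let $\sigma=\operatorname{Ind}_K^G\tau$. Its space is
$\bigoplus_{y\in G/K}H_y$, where $\dim H_y=d$, $\sigma(x)H_y=H_{xy}$, and $K_y$
acts irreducibly on $H_y$. The subspace $H=\bigoplus_{y\in F}H_y$ is
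$L$-invariant. Let $\chi$ be the character of $L$ on $H$. Schur's orthogonality
relations in the groups $K_y$ give
\[
\|\chi\|_{L^2(L)}\le M:=\sum_{y\in F}|K_y|^{1/2},
\]
and $M$ does not depend on $\tau$.

Let $\Lambda$ be the map $X\mapsto\psi\star X$ on the Hilbert space of
Hilbert--Schmidt operators on $H$. Computing traces, we find
\begin{equation}\label{hs}
\begin{split}
\|\sigma(\psi)|_H\|_2^2&=\int_L(\psi^**\psi)\,\chi\le\|\psi\|_{L^2}M,\\
\|\Lambda\|_2^2&=\int_L(\psi^**\psi)\,|\chi|^2\le\|\psi\|_{L^2}^2M^2 .
\end{split}
\end{equation}

Take an orthonormal basis $(e_j)$ of $H$ made of bases of the spaces $H_y$, and
put $\nu_j=\nu(y)/d$ when $e_j\in H_y$. With independent random signs
$\theta_j$, define
\[
\xi=\sum_j\theta_j\sqrt{\nu_j}\,e_j,\qquad\rho=\sum_j\nu_jP_{e_j}.
\]
Then $\|\xi\|=1$, $\psi\star\rho=\rho$ and
$\|\delta_x\star\rho-\rho\|_1=\|x\nu-\nu\|_{\ell^1}$. In terms of the matrix
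units $E_{ij}$,
\[
P_\xi-\rho=\sum_{i<j}\theta_i\theta_j\sqrt{\nu_i\nu_j}\,(E_{ij}+E_{ji}).
\]
The products $\theta_i\theta_j$, $i<j$, are orthonormal, and $\nu_j\le1/d$. So
$\E\|\Lambda(P_\xi-\rho)\|_2^2\le2\|\Lambda\|_2^2/d^2$. On $H$ we have
$\|\cdot\|_1^2\le d\,(\#F)\,\|\cdot\|_2^2$. Hence \eqref{hs} gives
\[
\E\|\psi\star P_\xi-\rho\|_1^2\le\frac{2(\#F)\|\psi\|_{L^2}^2M^2}{d},
\qquad
\E\|\sigma(\psi)\xi\|^2\le\frac{\|\psi\|_{L^2}M}{d}.
\]
For $d$ large, some choice of signs makes both $\|\psi\star P_\xi-\rho\|_1$ and
$\|\sigma(\psi)\xi\|$ at most $\eps$.

For $f\in\mathcal F$ we then have
$\|\sigma(f)\xi\|\le\eps+\|\sigma(f*\psi)\xi\|\le2\eps$. If moreover
$\int f=0$, then
\[
\|f\star P_\xi\|_1\le2\eps+\|f\star\rho\|_1
=2\eps+\Bigl\|\int f(x)(\delta_x\star\rho-\rho)\,dx\Bigr\|_1\le3\eps .\qedhere
\]
\end{proof}

\begin{lemma}\label{structure}
Every non-discrete amenable group has a quotient which satisfies the hypotheses
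of Lemma \ref{dense} or those of Lemma \ref{random}.
\end{lemma}

\begin{proof}
We use Moore's theorem \cite{Mo}: a compact group without an open abelian
subgroup has irreducible representations of arbitrarily large dimension. Let
$G_0$ be the identity component of $G$.

Suppose first that $Q=G/G_0$ is not discrete. It has a compact open subgroup by
van Dantzig's theorem. If Lemma \ref{random} does not apply to $Q$, then $Q$
has an open abelian subgroup $K$. The action of $Q$ on the discrete set $Q/K$
has an invariant mean and abelian stabilizers. A discrete group with such an
action is amenable, so Lemma \ref{dense} applies to $Q$.

Suppose now that $G_0$ is open. Let $R$ be the radical of $G_0$, that is, its
largest closed connected solvable normal subgroup. Then $R$ is normal in $G$.
Since $G_0$ is amenable, $G_0/R$ is compact \cite[(3.7), (3.8)]{Pa}. If
$R=G_0$, then $G$ is an extension of a solvable group by a discrete amenable
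group, and Lemma \ref{dense} applies to $G$. Otherwise $G_0/R$ is a
non-abelian, connected, compact open subgroup of $G/R$, and Lemma \ref{random}
applies to $G/R$.
\end{proof}

\subsection{Topological centres}

\begin{theorem}\label{main}
Let $G$ be a second countable locally compact group with a non-discrete
amenable quotient. Then $G$ has a decoupling sequence. Consequently $B(G)$ is
strongly Arens irregular, and the conclusions of Theorems \ref{factorization}
and \ref{ideals} hold.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{dense}, \ref{random} and \ref{structure} with the remark on
quotients which precedes them, and apply Theorem \ref{centre}.
\end{proof}

\begin{corollary}\label{between}
If $G$ is non-discrete and amenable, then every closed subalgebra of $B(G)$
which contains $A(G)$ is sAir.
\end{corollary}

\begin{proof}
Choose unit vectors $\eta_n\in L^2(G)$ with $\|\lambda(x)\eta_n-\eta_n\|\to0$
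for every $x\in G$. If $(\sigma_n,\xi_n)$ is decoupling, then so is
$(\lambda\otimes\sigma_n,\eta_n\otimes\xi_n)$, by dominated convergence. The
coefficients of the new sequence lie in $A(G)$.
\end{proof}

\begin{notes}
For abelian groups, the strong Arens irregularity in Theorem \ref{main} is
contained in \cite{Ne} and \cite{LNPS}. Corollary \ref{between} applies to the
Rajchman algebra $B(G)\cap C_0(G)$, and to $A(G)$ itself. For $A(G)$, the case
where $\overline{[G,G]}$ is not open is due to Lau and Losert \cite{LL93}, and
further cases are in \cite{LL05} and \cite{FG}.

The group $SU(3)$ is included. According to \cite{HNR}, Losert announced in
2004 that $A(SU(3))$ is not sAir. We have found no published proof, and
\cite{FG} lists this case as undecided. Theorem \ref{main} is incompatible with
that announcement.

The use of discrete amenability in Lemma \ref{dense} is modelled on the
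classical construction of invariant means which are not topologically
invariant (see \cite{Ru}).
\end{notes}

\section{Central elements: Kazhdan groups and the reduced algebra}\label{central}

We now look for central elements of $B(G)^{**}$ outside $B(G)$. They will be
cluster points of sequences which multiplication makes small.

\subsection{Non-discrete groups}
For $\phi\in B(G)$ and $g\in G$, write $\phi_g(x)=\phi(g^{-1}x)$. The first
lemma bounds the local norms of a coefficient of $\sigma$, on average, in terms
of $\sigma\otimes\bar\sigma$.

\begin{lemma}\label{local}
Let $\alpha\in C_c(G)$ be a probability density, $\mu$ a compactly supported
probability measure, and $\eps>0$. There are a state $\phi\in A(G)$, finitely
many points $g_i\in G$, and weights $c_i\ge0$ with sum $1$, such that
\[
\sum_ic_i\|\phi_{g_i}\sigma_{\xi,\xi'}\|
\le\Bigl(\bigl\|\mu\star(\alpha\star P_{\xi'})^{1/2}\bigr\|_2+\eps\Bigr)^{1/2}+\eps
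\]
for every representation $\sigma$ and all unit vectors $\xi,\xi'$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c(G)$ be a unit vector of $L^2(G)$, and put
$\phi=\lambda_{\eta,\eta}$. Let $\beta$ be the image of the measure
$|\eta|^2dx$ under inversion. We take the support of $\eta$ so close to the
identity that
\begin{equation}\label{beta}
\|\beta*\delta_s*\alpha-\delta_s*\alpha\|\le\eps^2
\qquad\text{for all }s\in\supp\mu .
\end{equation}

Let $\xi_1,\xi_2$ be unit vectors, and put $\rho_i=\beta\star P_{\xi_i}$. View
the two vectors in \eqref{fell} as Hilbert--Schmidt operators
$X_i:\overline{L^2(G)}\to H_\sigma$. Then $X_iX_i^*=\rho_i$, and
$\|\phi\,\sigma_{\xi_1,\xi_2}\|\le\|X_2^*X_1\|_1$. Polar decomposition and
H\"older's inequality, with exponents $4,2,4$, give
\begin{equation}\label{affinity}
\|\phi\,\sigma_{\xi_1,\xi_2}\|^2\le\|\rho_2^{1/2}\rho_1^{1/2}\|_1^2
\le\|\rho_2^{1/4}\rho_1^{1/4}\|_2^2=\tr(\rho_1^{1/2}\rho_2^{1/2}).
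\end{equation}

Put $v=\sigma_{\xi,\xi'}$, $\rho=\beta\star P_\xi$ and
$\rho'=\alpha\star P_{\xi'}$. By translation invariance,
$\|\phi_gv\|=\|\phi\,\sigma_{\xi,\sigma(g^{-1})\xi'}\|$. Take $g=(st)^{-1}$ in
\eqref{affinity} and integrate against $\alpha(t)\,dt$. The square root is
operator concave, so
\begin{align*}
\int\|\phi_{(st)^{-1}}v\|^2\alpha(t)\,dt
&\le\tr\Bigl(\rho^{1/2}\bigl((\beta*\delta_s*\alpha)\star P_{\xi'}\bigr)^{1/2}\Bigr)\\
&\le\tr\bigl(\rho^{1/2}\,(\delta_s\star\rho'^{1/2})\bigr)+\eps .
\end{align*}
The second step uses \eqref{beta} and the inequality
$\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ of Powers and St\o rmer \cite{PS}. Let
$\nu$ be the image of $\mu\times\alpha$ under $(s,t)\mapsto(st)^{-1}$.
Integrating in $s$, we obtain
\[
\int\|\phi_gv\|^2\,d\nu(g)\le\|\mu\star\rho'^{1/2}\|_2+\eps .
\]

Finally, $g\mapsto\phi_g$ is norm continuous. Cut $\supp\nu$ into finitely many
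Borel sets $E_i$ on which $\phi_g$ varies by at most $\eps$, choose
$g_i\in E_i$, and put $c_i=\nu(E_i)$. The Cauchy--Schwarz inequality completes
the proof.
\end{proof}

When $G$ is not discrete, the functions $\phi_{g_i}$ can be moved to different
frequencies. Their norms then add up, while the upper bound is kept.

\begin{lemma}\label{peaks}
Let $G$ be non-discrete. Let $\alpha\in C_c(G)$ be a probability density, and
let $(\mu_m)$ be compactly supported probability measures. There is a sequence
$(w_m)$ in the unit ball of $A(G)$, with no weak$^*$-cluster point in $B(G)$
when regarded in $B(G)^{**}$, such that
\[
\|w_m\sigma_{\xi,\xi'}\|
\le\Bigl(\bigl\|\mu_m\star(\alpha\star P_{\xi'})^{1/2}\bigr\|_2+\tfrac1m\Bigr)^{1/2}+\tfrac1m
\]
for every $m$, every $\sigma$ and all unit vectors $\xi,\xi'$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{local} to $\mu_m$ and $\eps=1/m$, for each $m$. List all the
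resulting triples (state, point, weight) in one sequence $(\phi^j,g_j,c_j)$, so
that the $m$-th application gives a finite block $J_m$ of consecutive indices.

There are states $\omega\in A(G)$ supported in arbitrarily small neighbourhoods
of the identity. As the neighbourhood shrinks, its measure tends to $0$. So
$\phi\,\omega\to0$ pointwise on $C^*(G)$, for each fixed state $\phi$.

Start with $s_1=1/2$. Given $s_j$, choose such an $\omega^j$, write
$\phi^j\omega^j=\pi_{\zeta,\zeta}$ with $\|\zeta\|=1$, and put
$\zeta'=\pi(g_j)\zeta$. Since $q_{s_j}\le s_j^{-2}h^2$, and since $h^2$ and
$g_j^{-1}h^2g_j$ belong to $C^*(G)$, we can arrange that
\[
\|\pi(q_{s_j})\zeta\|\le1/j\qquad\text{and}\qquad\|\pi(q_{s_j})\zeta'\|\le1/j .
\]
Then take $s_{j+1}<s_j/2$ so that the same two bounds hold with
$1-q_{s_{j+1}}$ in place of $q_{s_j}$. Put
\[
u_j=\pi_{\zeta,\zeta'}=(\phi^j\omega^j)_{g_j},\qquad
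p_j=q_{s_{j+1}}-q_{s_j},\qquad T=\sum_jp_jg_jp_j .
\]
The operator $T$ is a contraction, and $\langle g_j,u_j\rangle=1$. By
\eqref{corner}, $|\langle T,u_j\rangle-1|\le8/j$. For $b\in C^*(G)$,
\[
|\langle b,u_j\rangle|\le\|b(1-q_{s_j})\|+\|b\|/j\to0 .
\]

Let $w_m=\sum_{j\in J_m}c_ju_j$. Every cluster point of $(w_m)$ vanishes on
$C^*(G)$ and takes the value $1$ at $T$, so it does not belong to $B(G)$. The
required bound holds because $\|u_jv\|\le\|\phi^j_{g_j}v\|$ for every
$v\in B(G)$.
\end{proof}

\begin{theorem}\label{reduced}
Let $G$ be non-discrete, and let $\mA$ be a closed subalgebra with
$A(G)\subseteq\mA\subseteq B_r(G)$. Then $\mA$ is sAir if and only if $G$ is
amenable. In particular, this holds for $\mA=B_r(G)$.
\end{theorem}

\begin{proof}
One direction is Corollary \ref{between}. If $G$ is not amenable, there is a
compactly supported probability density $\mu$ with $r=\|\lambda(\mu)\|<1$
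\cite[Appendix G]{BHV}. When $\sigma$ is weakly contained in $\lambda$, so is
$\sigma\otimes\bar\sigma$. Lemma \ref{peaks}, with $\mu_m=\mu^{*m}$, therefore
gives
\[
\|w_mv\|\le\bigl((r^m+1/m)^{1/2}+1/m\bigr)\|v\|
\qquad\text{for every }v\in B_r(G).
\]
A cluster point $\Phi$ of $(w_m)$ lies in $\mA^{**}\setminus\mA$, and satisfies
$\Phi\Psi=\Psi\Phi=0$ for every $\Psi\in\mA^{**}$.
\end{proof}

\subsection{A criterion for Kazhdan groups}
The \emph{von Neumann kernel} $N$ of $G$ is the intersection of the kernels of
its finite-dimensional representations. For the rest of this section, $G$ is an
infinite group with property (T), and $N$ is open. We need two known facts.
\begin{enumerate}
\item[(T1)] There are a compactly supported probability measure $\mu$ and
$r<1$ such that, in every representation $\pi$, the operator $\pi(\mu)$ has
norm at most $r$ on the orthogonal complement of the invariant vectors
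\cite[Chapter 6]{BHV}.
\item[(T2)] The discrete Kazhdan group $G/N$, and hence $G$, has only finitely
many classes of irreducible representations of each finite dimension \cite{Wa}.
\end{enumerate}

Let $v=\sigma_{\xi,\xi'}$ with $\|\xi\|=\|\xi'\|=1$. We call $v$ \emph{basic of
degree $d<\infty$} if $\sigma$ is irreducible of dimension $d$. We call it
\emph{basic of degree $\infty$} if $\sigma$ has no non-zero finite-dimensional
subrepresentation. The invariant Hilbert--Schmidt operators are the scalars in
the first case, and only $0$ in the second. By (T1), with the convention that
the term involving $d$ is absent when $d=\infty$,
\begin{equation}\label{gap}
\Bigl\|\mu^{*n}\star X-\frac{\tr X}{d}\,1\Bigr\|_2\le r^n\|X\|_2 .
\end{equation}

\begin{lemma}\label{criterion}
Let $(w_m)$ be a bounded sequence in $B(G)$, and let $N_k(w_m)$ be the supremum
of $\|w_mv\|$ over the basic functions $v$ of degree greater than $k$. Suppose
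that
\begin{enumerate}
\item[(a)] $\lim_m\lim_kN_k(w_m)=0$,
\item[(b)] $\limsup_m\|w_mv\|\le d^{-1/4}$ for every basic $v$ of degree
$d\le\infty$.
\end{enumerate}
Then every weak$^*$-cluster point $\Phi$ of $(w_m)$ is central in $B(G)^{**}$.
\end{lemma}

\begin{proof}
Let $z_k\in W^*(G)$ be the central projection which corresponds to the
irreducible representations of dimension at most $k$. By (T2), $z_kW^*(G)$ is
finite-dimensional. Let $R_k$ be the unit ball of the space of all $v\in B(G)$
which vanish on $z_kW^*(G)$. Every element of $R_k$ is a sum $\sum_ic_iv_i$,
where $\sum_i|c_i|\le1$ and the $v_i$ are basic of degree greater than $k$. So,
for $v\in R_k$,
\begin{equation}\label{Rk}
\|w_mv\|\le N_k(w_m)\qquad\text{and}\qquad
\|v\Phi\|\le\limsup_m\|w_mv\|\le k^{-1/4}.
\end{equation}

Let $\Psi\in B(G)^{**}$. The functionals $T\mapsto\langle\Psi,z_kT\rangle$
belong to $B(G)$. Their successive differences have orthogonal central
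supports, so they converge in norm to some $\psi\in B(G)$. Since $\psi$
commutes with $\Phi$, we may replace $\Psi$ by $\Psi-\psi$. Thus we may assume
that $\Psi$ vanishes on every $z_kW^*(G)$, and that $\|\Psi\|\le1$. For each
$k$, $\Psi$ is then in the weak$^*$-closure of $R_k$.

By \eqref{Rk}, $\|\Psi\Phi\|\le k^{-1/4}$ for all $k$, so $\Psi\Phi=0$. Also
$\|w_m\Psi\|\le\lim_kN_k(w_m)$, so $\Phi\Psi=0$ by (a).
\end{proof}

\subsection{Discrete Kazhdan groups}
Lemma \ref{peaks} is not available for discrete groups, and we replace it by a
random construction. Let $\tau$ be the canonical trace of the group von Neumann
algebra $VN(G)=A(G)^*$.

\begin{lemma}\label{bohr}
Let $G$ be an infinite finitely generated discrete group, $\sigma_0$ a
finite-dimensional representation, and $\eps>0$. There are a finitely supported
unit vector $\eta\in\ell^2(G)$ and a projection $p\in VN(G)$ such that
\[
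\tau(p)\le\eps,\qquad\|p\eta-\eta\|\le\eps,\qquad
\|\sigma_0(s)-1\|\le\eps\quad\text{for }s\in\supp\eta .
\]
\end{lemma}

\begin{proof}
If $H$ is an infinite group, then $VN(H)$ has no minimal projections. So it has
a projection $p$ with $0<\tau(p)\le\eps$. A finitely supported approximation
$\eta$ to $p\delta_e/\|p\delta_e\|$ then satisfies the second condition. If
$\ker\sigma_0$ is infinite, we take $H=\ker\sigma_0$.

Otherwise $\sigma_0(G)$ is an infinite finitely generated linear group. By
Schur's theorem, $G$ has an element $g$ of infinite order. Choose $p$ and
$\eta$ for $H=\Z$, with $\supp\eta\subseteq[-n,n]$ and $n\ge1$. Pick $j\ge1$
with $\|\sigma_0(g)^j-1\|\le\eps/n$, and embed $\Z$ in $G$ by $1\mapsto g^j$.
\end{proof}

\begin{lemma}\label{discrete}
Let $G$ be an infinite discrete Kazhdan group. There is a bounded sequence
$(w_m)$ in $A(G)$ which satisfies (a) and (b) of Lemma \ref{criterion} and has
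a weak$^*$-cluster point in $B(G)^{**}\setminus B(G)$.
\end{lemma}

\begin{proof}
Kazhdan groups are finitely generated. Fix $m$ and put $\eps=1/m$. Let
$\sigma_0$ be the direct sum of the irreducible representations of dimension at
most $m$, and take $\eta$ and $p$ from Lemma \ref{bohr}. Put $S=\supp\eta$ and
$\phi=\lambda_{\eta,\eta}$. For a large $n$, let $\nu=\mu^{*n}$. With
independent random signs $\theta_y$, define
\[
\gamma=\sum_y\theta_y\,\nu(y)^{1/2}\lambda(y),\qquad
\zeta=\gamma\eta,\qquad w=\lambda_{\eta,\zeta}.
\]
Applying (T1) to $\lambda$, we see that $\max\nu\le r^n$. By \eqref{gap}, every
basic $v=\sigma_{\xi,\xi'}$ of degree $d$ satisfies
\begin{equation}\label{mean}
\sum_y\nu(y)|v(ys)|^2=\tr\bigl((\nu\star P_{\sigma(s)\xi})P_{\xi'}\bigr)
\le\frac1d+r^n\qquad(s\in G).
\end{equation}

\emph{Step 1: large degrees.} We have
$w(x)=\sum_y\theta_y\nu(y)^{1/2}\phi(y^{-1}x)$. The norm of $B(G)$ is dominated
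by the $\ell^2$-norm. So \eqref{mean} gives, for every choice of signs,
\begin{equation}\label{large}
\|wv\|\le\|\phi\|_{\ell^1}\,(1/d+r^n)^{1/2}.
\end{equation}

\emph{Step 2: small degrees.} For a bounded function $F$ on $G$, put
$Z_F=\sum_x|\zeta(x)|^2F(x)$. Then
$Z_F=\sum_{y,z}\theta_y\theta_z(\nu(y)\nu(z))^{1/2}K(y,z)$, where
$|K|\le\|F\|_\infty$ and $K(y,z)=0$ unless $y^{-1}z\in SS^{-1}$. It follows
that
\[
\E Z_F=\sum_{y,s}\nu(y)|\eta(s)|^2F(ys),\qquad
\E|Z_F-\E Z_F|^2\le2(\#S)^2r^n\|F\|_\infty^2 .
\]
The coefficients of $\sigma_0\otimes\bar\sigma_0$ span a finite-dimensional
space. So, with probability tending to $1$ as $n\to\infty$, every $F$ in that
space satisfies $|Z_F-\E Z_F|\le\eps\|F\|_\infty$. On this event, taking $F=1$
and $F=|v|^2$ and using \eqref{mean}, we get
\[
\|\zeta\|^2\le2\qquad\text{and}\qquad\|\zeta v\|_{\ell^2}^2\le1/d+r^n+\eps
\]
for every basic $v$ of degree $d\le m$. For such a $v$, the vector $\tilde\eta$
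in \eqref{fell} is within $\eps$ of $\eta\otimes\xi$, and
$(\lambda\otimes1)_{\eta\otimes\xi,\tilde\zeta}=\lambda_{\eta,\zeta\bar v}$.
Therefore
\begin{equation}\label{small}
\|wv\|\le2\eps+(1/d+r^n+\eps)^{1/2}.
\end{equation}

\emph{Step 3: a lower bound.} Expanding the products, we find
$\E|\gamma|^2=1$ and $\|\E|\gamma|^4\|\le3$. Put
$Y=\langle|\gamma|\eta,\eta\rangle$. H\"older's inequality, for the averaged
spectral measure of $|\gamma|$ at $\eta$, gives $\E Y\ge3^{-1/2}$. Since
$\E Y^2\le1$,
\[
\mathbb P(Y\ge1/4)\ge(3^{-1/2}-1/4)^2>1/10 .
\]

We can now choose $n$ with $\|\phi\|_{\ell^1}r^{n/2}\le\eps$, together with
signs for which $Y\ge1/4$ and the event of Step 2 occurs. Let $w_m$ be the
resulting function $w$. Then $\|w_m\|\le2$. Condition (a) follows from
\eqref{large}, and (b) follows from \eqref{large} and \eqref{small}.

Let $\gamma=U|\gamma|$ be the polar decomposition, and put $x_m=Up$. Then
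$\langle U,w_m\rangle=Y$, so $|\langle x_m,w_m\rangle|\ge1/4-2/m$. On the other
hand, $\tau(x_m^*x_m)=\tau(x_mx_m^*)\le1/m$, so the contractions $x_m$ tend to
$0$ in the strong$^*$ topology. By Akemann's theorem \cite{Ak}, such a sequence
tends to $0$ uniformly on weakly compact subsets of the predual. Hence
$\{w_m\}$ is not relatively weakly compact in $A(G)$. It therefore has a
cluster point in $A(G)^{**}\setminus A(G)$, and this point is not in $B(G)$.
\end{proof}

\subsection{Topological centres}

\begin{theorem}\label{kazhdan}
Let $G$ be an infinite second countable locally compact group with property
(T), whose von Neumann kernel is open. Then the centre of $B(G)^{**}$ contains
an element of $A(G)^{**}\setminus B(G)$. In particular, $B(G)$ is not strongly
Arens irregular.
\end{theorem}

\begin{proof}
For discrete $G$, combine Lemmas \ref{criterion} and \ref{discrete}.

For non-discrete $G$, apply Lemma \ref{peaks} with $\mu_m=\mu^{*m}$ and with
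$\alpha$ supported in $N$. Let $v=\sigma_{\xi,\xi'}$ be basic of degree $d$. If
$d<\infty$, then $\sigma$ is trivial on $N$, and so
$\alpha\star P_{\xi'}=P_{\xi'}$. Whether or not $d$ is finite, \eqref{gap} now
gives
\[
\|w_mv\|\le\bigl(d^{-1/2}+r^m+1/m\bigr)^{1/2}+1/m .
\]
So Lemma \ref{criterion} applies.
\end{proof}

\begin{corollary}
Let $G$ be a countable discrete group which contains an infinite Kazhdan
subgroup $H$. Then $B(G)$ is not sAir.
\end{corollary}

\begin{proof}
The idempotent $1_H$ splits $B(G)$ as a direct sum of two ideals, one of which
is $B(H)$. So the central elements of $B(H)^{**}$ are central in $B(G)^{**}$.
\end{proof}

\begin{notes}
Annihilators were used as central elements by Losert \cite{Lo16}, who obtained
them from radial functions on free groups. The sequence in Theorem
\ref{reduced} has small multiplier norm. That non-amenable groups have such
sequences in $A(G)$ is due to Nebbia \cite{Neb} for discrete groups and to
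Losert \cite{Lo84} in general, and the use of random signs belongs to that
circle of ideas. Theorem \ref{kazhdan} needs more than this, since $B(G)$ is
unital and its second dual has no annihilators. The estimates have to hold for
all representations at once, and the finite-dimensional ones have to be
controlled separately.
\end{notes}

\section{Application II: Connected Lie groups}\label{lie}

\begin{theorem}\label{connected}
Let $G$ be a non-trivial connected Lie group with no quotient locally
isomorphic to $SO(n,1)$ or $SU(n,1)$, $n\ge2$. The following are equivalent.
\begin{enumerate}
\item $B(G)$ is strongly Arens irregular.
\item $G$ has a decoupling sequence.
\item $G$ has a non-trivial finite-dimensional unitary representation.
\end{enumerate}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) hold for every
connected Lie group.
\end{theorem}

\begin{proof}
Let $\sigma$ be a representation as in (iii). The group $G/\ker\sigma$ is
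connected and non-trivial, and its Lie algebra embeds in that of a unitary
group. So it is amenable, and Theorem \ref{main} gives (ii). Theorem
\ref{centre} shows that (ii) implies (i).

Suppose that (iii) fails. Cornulier \cite[Section 3]{Co} showed that a
connected Lie group has a closed normal subgroup $R_T$ with the following two
properties. The pair $(G,R_T)$ has relative property (T). The quotient $G/R_T$
is locally isomorphic to the product of an amenable group and of simple groups
$SO(n,1)$ and $SU(n,1)$. Under our hypothesis there are no such simple factors,
so $G/R_T$ is amenable.

A non-trivial connected amenable Lie group has a non-trivial compact or abelian
quotient, and hence a non-trivial finite-dimensional representation. Therefore
$G=R_T$. So $G$ has property (T) and equals its von Neumann kernel. By Theorem
\ref{kazhdan}, (i) fails.
\end{proof}

For $n\ge3$, the algebra $B(SL_n(\R))$ is thus not sAir, while
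$B(GL_n(\R))$ and $B(SL_n(\R)\times SU(2))$ are. Our last example shows that
(i) does not imply (iii) when quotients of rank one are allowed.

\begin{example}\label{exotic}
Let $S$ be the universal cover of $SU(1,1)$. For $t>0$, let $\pi_t$ be its
representation on the space of holomorphic functions on the disc with
reproducing kernel $(1-z\bar w)^{-t}$ (see \cite{Sa}). A suitable generator
$z_0$ of the centre of $S$ acts as the scalar $e^{i\pi t}$. The constant
function $1$ satisfies $|\langle\pi_t(g)1,1\rangle|=(1-|g\cdot0|^2)^{t/2}$.

Fix an irrational number $\kappa$, and put
\[
G=(S\times\T)\big/\bigl\langle(z_0,e^{-2\pi i\kappa})\bigr\rangle .
\]
The image of $S$ is dense in $G$, so $G$ has no non-trivial finite-dimensional
unitary representation. Choose integers $k_n\to\infty$ such that the fractional
parts $\{k_n\kappa\}$ tend to $0$, and put $t_n=2\{k_n\kappa\}$. Then
$\sigma_n(g,z)=z^{k_n}\pi_{t_n}(g)$ defines a representation of $G$. Let
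$\xi_n=1$.

Since $t_n\to0$, we have $\|\delta_x\star P_{\xi_n}-P_{\xi_n}\|_1\to0$ for
every $x\in G$, which gives (D2). The functions with finitely many Fourier
modes along the central circle are dense in $L^1(G)$, and each of them is
annihilated by $\sigma_n$ for large $n$. This gives (D1). So $B(G)$ is sAir.
\end{example}

\begin{finalremarks}
Our results do not amount to a classification of all the groups for which
$B(G)$ is sAir. Three cases stand out.
\begin{enumerate}
\item Among connected Lie groups, the undecided ones have no non-trivial
amenable quotient, but have a quotient locally isomorphic to $SO(n,1)$ or
$SU(n,1)$. The first of them is $SL_2(\R)$. Theorem \ref{connected} and Example
\ref{exotic} suggest that, for a non-trivial connected group, $B(G)$ is sAir
exactly when a decoupling sequence exists. We have not proved this.
\item A discrete group has no decoupling sequence, since (D1) fails for
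$f=\delta_e$. For discrete groups we have therefore obtained only negative
results. We do not know whether $B(G)$ is sAir when $G$ is a non-abelian free
group.
\item Second countability is used in an essential way in Theorem
\ref{factorization}, where one sequence has to exhaust the unit ball of
$C^*(G)$. We have not tried to find a transfinite version.
\end{enumerate}
\end{finalremarks}

\end{document}
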